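\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\def\r{{\mathbb R}}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\T{{\mathbb T}}
\def\ee{\mathrm{e}}
\def\b{\mathrm{b}}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\begin{document}
\baselineskip=17pt

\centerline{\Large\bf An elementary proof of slow movement}
\medskip
\centerline{\Large\bf for random walk in random environment on a tree}
\bigskip\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \baselineskip=14pt \small
\noindent{\slshape\bfseries Summary.} Hu and Shi proved that a critical
random walk in random environment on a regular tree travels a distance of
order $(\log n)^3$ in $n$ steps. We give a short proof of their theorem.
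Each of the two bounds is obtained by inserting an explicit test function
into a recursion over a single generation of the tree.\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Consider the tree $\T$ with root $e$ in which every vertex $x$ has
$\b\ge 2$ children $x_1,\dots,x_\b$. We write $|x|$ for the generation of
$x$, $\pa{x}$ for its parent if $x\ne e$, and $\T_n:=\{x:|x|=n\}$. An
environment is a random transition matrix $\omega=(\omega(x,y))$ on $\T$,
with law $\P$. Under $P_\omega$, the walk $(X_n)$ is the Markov chain with
this matrix, started at $e$. The averaged law is
$\p(\cdot):=\E[P_\omega(\cdot)]$.

Our assumptions are those of Hu and Shi~\cite{HS}. The walk jumps only to
neighbours, and $\omega(x,y)\ge\varepsilon_0$ for all neighbours $x$, $y$,
where $\varepsilon_0>0$ is a constant. The vectors
$(\omega(x,\pa{x}),\omega(x,x_1),\dots,\omega(x,x_\b))$, $x\ne e$, are
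i.i.d.\ and non-degenerate. Finally, the ratios
$$
A(x_i):=\frac{\omega(x,x_i)}{\omega(x,\pa{x})},\qquad x\ne e,\quad
1\le i\le \b,
$$
all have the law of one random variable $A$. Ratios attached to siblings
may be dependent. Put
$$
p:=\inf_{t\in[0,1]}\E(A^t),\qquad \psi(t):=\log\E(A^t),\qquad
X_n^*:=\max_{0\le k\le n}|X_k|.
$$

Lyons and Pemantle~\cite{LP} showed that $p=1/\b$ is the threshold between
recurrence and transience. At the threshold, $X_n^*$ grows like a power of
$n$ if $\psi'(1)<0$, see \cite{HSsub}. The remaining case is the subject of
the following result, which we prove anew.

\begin{theorem}[Hu and Shi \cite{HS}]\label{t:main}
Assume $p=1/\b$ and $\psi'(1)\ge0$. For some constants
$0<c_1\le c_2<\infty$,
$$
c_1\le\liminf_{n\to\infty}\frac{X_n^*}{(\log n)^3}
\le\limsup_{n\to\infty}\frac{X_n^*}{(\log n)^3}\le c_2,
\qquad \p\mbox{-a.s.}
$$
\end{theorem}

The proof in \cite{HS} relies on tail estimates for the fixed point of a
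multiplicative cascade, on Mogul'skii's small deviation theorem \cite{Mog}
and on a second moment computation. Faraud, Hu and Shi~\cite{FHS} later
proved more: $X_n^*/(\log n)^3$ converges to an explicit constant, also on
Galton--Watson trees. The companion problem for branching random walks was
solved in \cite{FHS} and by Fang and Zeitouni~\cite{FZ}, and under optimal
assumptions by Mallein~\cite{Mal}. These later proofs share four
ingredients: a change of measure along paths, small deviation estimates for
the resulting random walk, a decomposition of paths at a barrier, and a
second moment argument.

None of the four is needed here. Apart from textbook probability, we only
quote the commute time identity for finite networks. The cases $\psi'(1)=0$
and $\psi'(1)>0$ are treated together, and the two bounds are proved
independently of each other.

\begin{remark}{\rm
(i) The upper bound rests on the function $2t-t^{1+\delta}$, with
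$\delta=n^{-1/3}$. Comparing moments of order close to $1$ through
sub-additivity goes back to Kahane and Peyri\`ere~\cite{KP}, and moment
estimates for the recursion of escape probabilities are used in \cite{HSsub}
in the regime $\psi'(1)<0$. We have not seen the rate $n^{1/3}$ obtained in
this way.

(ii) The lower bound rests on a sub-solution of a non-linear convolution
equation. This is a classical method for equations of KPP type. The closest
work is that of B\'erard and Gou\'er\'e~\cite{BG}, who study survival
along a linear barrier and build their sub-solution from complex roots of a
characteristic equation. As our time horizon is finite, the function
$(1-s^2)_+^3$ and Taylor's formula suffice.

(iii) The recursion (\ref{rec}) and the use of independent subtrees at the
end of Section~\ref{s:V} are taken from \cite{HS}, and are reproved below.
We do not recover the limiting constants of \cite{FHS}.\hfill$\Box$
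}\end{remark}

Section~\ref{s:env} states two estimates on the environment and gives the
plan of the proof. The hypotheses of Theorem~\ref{t:main} are in force from
now on, and the constants $c_i\in(0,\infty)$ depend only on $\b$,
$\varepsilon_0$ and the law of $A$.

\section{Escape probabilities and the potential}\label{s:env}

Since $\psi(0)=0$, the minimum $-\log\b$ of $\psi$ over $[0,1]$ is attained
at some $\theta\in(0,1]$. We have $\psi'(\theta)=0$: this is clear if
$\theta<1$, and if $\theta=1$, minimality gives $\psi'(1)\le0$, while
$\psi'(1)\ge0$ by assumption. Let $Z:=A^\theta$ and $Z(x):=A(x)^\theta$.
Then
\begin{equation}\label{mom}
\b\,\E(Z)=1,\qquad \b\,\E(Z\log Z)=0,\qquad
\sigma^2:=\b\,\E[Z(\log Z)^2]>0,
\end{equation}
the last because $Z\equiv1$ would contradict the first identity. With
$K:=\log(1/\varepsilon_0)$, we also have $|\log Z|\le|\log A|\le K$.

For $x\ne e$ and $n\ge0$, let $\beta_n(x)$ be the probability, given
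$\omega$, that the walk started at $x$ reaches generation $|x|+n$ before
visiting $\pa{x}$. In particular $\beta_0(x)=1$. The variable $\beta_n(x)$
is a function of the transition vectors at $x$ and its descendants. Hence
its law does not depend on $x$, and it is independent of
$\omega(\pa{x},\cdot)$ when $|x|\ge2$. We write $\beta_n$ for a variable
with this law.

\begin{theorem}\label{t:beta}
There is a constant $c_3$ such that $\E(\beta_n)\le\ee^{-c_3n^{1/3}}$ for
all large $n$.
\end{theorem}

Define the potential $V$ on $\T\setminus\{e\}$ by
$$
V(x):=-\log\omega(e,x)\quad\mbox{if }|x|=1,\qquad
V(x):=V(\pa{x})-\log A(x)\quad\mbox{if }|x|\ge2 .
$$
Give the edge $\{\pa{x},x\}$ the conductance $\ee^{-V(x)}$. At every vertex,
the transition probabilities are then proportional to the conductances of
the adjacent edges. Note that $V(x)\le K|x|$. Let $[\![x,y]\!]$ denote the
path from $x$ to $y$, endpoints included, and let $\overline V(x)$ be the
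maximum of $V$ over $[\![e,x]\!]\setminus\{e\}$.

\begin{theorem}\label{t:V}
There is a constant $c_4$ such that, for all large $n$,
$$
\P\Big\{\min_{x\in\T_n}\overline V(x)>c_4\,n^{1/3}\Big\}
\le\exp\big(-\ee^{n^{1/3}}\big).
$$
\end{theorem}

The rest of the paper goes as follows.
\begin{itemize}
\item Section~\ref{s:beta}: Theorem~\ref{t:beta}.
\item Section~\ref{s:V}: Theorem~\ref{t:V}.
\item Section~\ref{s:main}: Theorem~\ref{t:main} (the upper bound from
Theorem~\ref{t:beta}, the lower bound from Theorem~\ref{t:V}).
\end{itemize}
In all three sections, $n$ is a large integer and
$$
L:=n^{1/3}.
$$

\section{Proof of Theorem \ref{t:beta}}\label{s:beta}

Let $x\ne e$ and $k\ge0$. To reach generation $|x|+k+1$ before $\pa{x}$,
the walk started at $x$ must first step to a child $x_i$. It then either
reaches that generation without returning to $x$, or returns to $x$ and
succeeds from there. Thus
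$$
\beta_{k+1}(x)\le\sum_{i=1}^\b\omega(x,x_i)\,[\beta_k(x_i)+\beta_{k+1}(x)].
$$
As $\sum_i\omega(x,x_i)=1-\omega(x,\pa{x})$, this says that
$\beta_{k+1}(x)\le\sum_iA(x_i)\beta_k(x_i)$. Since $\theta\le1$, the
variables $Y_k(x):=\beta_k(x)^\theta\in[0,1]$ satisfy
\begin{equation}\label{rec}
Y_{k+1}(x)\le\sum_{i=1}^\b Z(x_i)\,Y_k(x_i),
\end{equation}
and the right-hand side is at most $\b\ee^K$.

Taking expectations in (\ref{rec}) shows only that $\E(Y_k)$ does not
increase. To gain something at each step, we set
$$
\delta:=1/L,\qquad f(t):=2t-t^{1+\delta},\qquad u_k:=\E[f(Y_k)].
$$
The function $f$ is sub-additive on $[0,\infty)$, because
$(s+t)^{1+\delta}\ge s^{1+\delta}+t^{1+\delta}$. It satisfies
$t\le f(t)\le2t$ on $[0,1]$. For large $n$ it is increasing on
$[0,\b\ee^K]$, where $f'\ge2-(1+\delta)(\b\ee^K)^\delta>0$. Apply $f$ to
(\ref{rec}). As $Z(x_i)$ is independent of $Y_k(x_i)$, and $\b\,\E(Z)=1$,
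we get
$$
u_{k+1}\le\sum_{i=1}^\b\E\big[f\big(Z(x_i)Y_k(x_i)\big)\big]
=2\,\E(Y_k)-\b\,\E(Z^{1+\delta})\,\E(Y_k^{1+\delta}).
$$
We have $\ee^v\ge1+v+v^2/3$ for $v\ge-1$. Taking $v=\delta\log Z$ and using
(\ref{mom}) gives $\b\,\E(Z^{1+\delta})\ge1+\sigma^2\delta^2/3$ as soon as
$L\ge K$. Therefore
\begin{equation}\label{gain}
u_{k+1}\le u_k-\frac{\sigma^2}{3L^2}\,\E(Y_k^{1+\delta}).
\end{equation}

If $t\ge\ee^{-L}$, then $t^\delta\ge1/\ee$. So for every $t\in[0,1]$,
$$
t^{1+\delta}\ge\frac{t-\ee^{-L}}{\ee}\ge\frac{f(t)-2\ee^{-L}}{2\ee}.
$$
With $c_5:=\sigma^2/(6\ee)$, inequality (\ref{gain}) now yields
$$
u_{k+1}-2\ee^{-L}\le\Big(1-\frac{c_5}{L^2}\Big)\big(u_k-2\ee^{-L}\big).
$$
The factor $1-c_5/L^2$ is positive for large $n$. Iterating $n=L^3$ times
from $u_0=1$, we obtain
$$
\E(\beta_n)\le\E(Y_n)\le u_n\le2\ee^{-L}+\ee^{-c_5L}.
$$
This proves the theorem, for any $c_3<\min\{1,c_5\}$.\hfill$\Box$

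\section{Proof of Theorem \ref{t:V}}\label{s:V}

For $x\ne e$ and $k\ge0$, let
$$
H_k(x):=\min_y\ \max_{z\in[\![x,y]\!]}\ \theta\,[V(z)-V(x)],\qquad
q_k(a):=\P\{H_k(x)\le a\},\quad a\in\r,
$$
where $y$ ranges over the descendants of $x$ in generation $|x|+k$ (with
$y=x$ if $k=0$). Like $\beta_k(x)$, the variable $H_k(x)$ is a function of
the transition vectors at $x$ and its descendants, so $q_k$ does not depend
on $x$. We have $q_0={\bf 1}_{[0,\infty)}$. For $a\ge0$, the event
$H_{k+1}(x)\le a$ occurs if and only if $H_k(x_i)\le a+\log Z(x_i)$ for some
$i$. The $H_k(x_i)$ are independent of each other and of $\omega(x,\cdot)$,
whence
\begin{equation}\label{kpp}
q_{k+1}(a)=\E\Big[1-\prod_{i=1}^\b
\Big(1-q_k\big(a+\log Z(x_i)\big)\Big)\Big],\qquad a\ge0.
\end{equation}

We compare $q_k$ with the function
$$
g(a):=\ee^{a-3L}\,h\Big(\frac aL-1\Big),\qquad\mbox{where }\
h(s):=\big(\max\{1-s^2,0\}\big)^3.
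$$
It vanishes outside $[0,2L]$, and $0\le g\le\ee^{-L}$.

\begin{lemma}\label{l:sub}
If $L\ge4K$, then for all $a\in\r$,
$$
\b\,\E[g(a+\log Z)]\ge\Big(1-\frac{36\sigma^2}{L^2}\Big)g(a).
$$
\end{lemma}

\noindent{\it Proof of Lemma \ref{l:sub}.} The function $h$ is $C^2$ on
$\r$, with $h''(s)=6(1-s^2)(5s^2-1)$ on $[-1,1]$. So $h''\ge-6$ everywhere,
and $h''(s)\ge0$ for $|s|\ge1/2$. We claim that
\begin{equation}\label{taylor}
h(s+t)\ge h(s)+t\,h'(s)-36\,t^2h(s),\qquad s\in\r,\quad|t|\le1/4.
\end{equation}
If $|s|\ge3/4$, this holds because $h$ is convex between $s$ and $s+t$. If
$|s|<3/4$, the remainder in Taylor's formula is at least $-3t^2$, and
$h(s)\ge(7/16)^3>1/12$. This proves (\ref{taylor}).

Now take $s:=a/L-1$ and $t:=(\log Z)/L$, so that
$g(a+\log Z)=\ee^{a-3L}Z\,h(s+t)$. Multiply (\ref{taylor}) by
$\b\,\ee^{a-3L}Z$, take expectations, and use (\ref{mom}).\hfill$\Box$

\bigskip

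\noindent{\it Proof of Theorem \ref{t:V}.} Let
$\lambda:=(1-\ee^{-L})^{\b-1}(1-36\sigma^2/L^2)$. For large $n$, we have
$\exp(-37\sigma^2/L^2)\le\lambda\le1$. Let us show by induction on $k$ that
\begin{equation}\label{comp}
q_k\ge\lambda^kg\quad\mbox{on }\r.
\end{equation}
This is clear for $k=0$, and for $a<0$ there is nothing to prove. Assume
(\ref{comp}) for $k$, let $a\ge0$, and put
$r_i:=\lambda^kg(a+\log Z(x_i))\in[0,\ee^{-L}]$. Among independent events of
probabilities $r_1,\dots,r_\b$, it is at least as likely that one or more
occur as that exactly one does. Hence
$$
1-\prod_{i=1}^\b(1-r_i)\ge(1-\ee^{-L})^{\b-1}\sum_{i=1}^\b r_i.
$$
By (\ref{kpp}), the induction hypothesis and Lemma~\ref{l:sub},
$$
q_{k+1}(a)\ge(1-\ee^{-L})^{\b-1}\lambda^k\,\b\,\E[g(a+\log Z)]
\ge\lambda^{k+1}g(a).
$$
This proves (\ref{comp}). Taking $k=n=L^3$ and $a=L$, we find
$$
q_n(L)\ge\lambda^n\ee^{-2L}\ge\ee^{-c_6L},\qquad c_6:=2+37\sigma^2.
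$$

Let $m:=\lceil(c_6+1)L/\log\b\rceil$. The variables $H_n(x)$, $x\in\T_m$,
are independent, so
$$
\P\{H_n(x)>L\mbox{ for all }x\in\T_m\}\le\exp\big(-\b^m\ee^{-c_6L}\big)
\le\exp(-\ee^L).
$$
Outside this event, some $x\in\T_m$ has $H_n(x)\le L$. Since
$\overline V(x)\le Km$, there is then a vertex $y\in\T_{m+n}$ with
$\overline V(y)\le Km+L/\theta$. The ancestor of $y$ in $\T_n$ satisfies the
same bound, and $Km+L/\theta\le c_4L$ for a suitable constant
$c_4$.\hfill$\Box$

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Let $\tau_n:=\inf\{j\ge0:|X_j|=n\}$, so that $X_N^*\ge n$ if and only if
$\tau_n\le N$.

\subsection{Upper bound}

Suppose $\tau_{n+1}\le t$, and let $j\le t-1$ be the time of the last visit
to $e$ before $\tau_{n+1}$. After time $j$, the walk steps to some $e_i$ and
reaches $\T_{n+1}$ without returning to $e$. Summing over $j$ and $i$, the
Markov property gives
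$$
P_\omega\{\tau_{n+1}\le t\}\le t\sum_{i=1}^\b\beta_n(e_i).
$$
By Theorem~\ref{t:beta},
$\p\{\tau_{n+1}\le\ee^{c_3L/2}\}\le\b\,\ee^{-c_3L/2}$, which is summable in
$n$. By the Borel--Cantelli lemma, $\p$-almost surely,
$\tau_{n+1}>\exp(c_3n^{1/3}/2)$ for all large $n$. Choosing
$n=\lceil(2/c_3)^3(\log N)^3\rceil$, we get $X_N^*\le n$ for all large $N$.
This is the upper bound, with $c_2:=(2/c_3)^3$.\hfill$\Box$

\subsection{Lower bound}

We use the commute time identity; see also \cite[Chapter 2]{LyPe}.

\begin{fact}[Chandra et al.\ \cite{CRRST}]\label{f:commute}
Consider the random walk on a finite connected network whose edge
conductances sum to $W$. The expected time to go from a vertex $u$ to a
vertex $v$ and back is $2WR$, where $R$ is the effective resistance between
$u$ and $v$.
\end{fact}

Up to time $\tau_n$, our walk is the random walk on the network formed by
generations $0,\dots,n$. The total conductance of this network is
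$$
W_n:=\sum_{1\le|y|\le n}\ee^{-V(y)}.
$$
The resistance between $e$ and $x\in\T_n$ is the sum of the resistances on
the path joining them, hence at most $n\,\ee^{\overline V(x)}$. Since
$\tau_n$ is at most the hitting time of $x$, Fact~\ref{f:commute} gives
\begin{equation}\label{time}
E_\omega(\tau_n)\le2n\,W_n\exp\Big(\min_{x\in\T_n}\overline V(x)\Big).
\end{equation}
For $|y|=j$, the variable $\ee^{-\theta V(y)}$ is bounded by a product of
$j-1$ independent copies of $Z$, so its mean is at most $\b^{1-j}$. As
$\theta\le1$,
$$
\E(W_n^\theta)\le\sum_{1\le|y|\le n}\E\big(\ee^{-\theta V(y)}\big)\le\b\,n.
$$

On the event $\{\min_{\T_n}\overline V\le c_4L\}$, Markov's inequality and
(\ref{time}) yield
$$
P_\omega\{\tau_n>\ee^{(c_4+1)L}\}\le\min\{1,\,2n\,\ee^{-L}W_n\}
\le(2n\,\ee^{-L}W_n)^\theta.
$$
Together with Theorem~\ref{t:V}, this shows that
$$
\p\{\tau_n>\ee^{(c_4+1)L}\}\le\exp(-\ee^L)+\b\,n\,(2n\,\ee^{-L})^\theta,
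$$
which is again summable in $n$. So $\p$-almost surely,
$\tau_n\le\exp((c_4+1)n^{1/3})$ for all large $n$. Choosing
$n=\lfloor(c_4+1)^{-3}(\log N)^3\rfloor$, we get $X_N^*\ge n$ for all large
$N$. This is the lower bound, with $c_1:=(c_4+1)^{-3}$, and
Theorem~\ref{t:main} is proved.\hfill$\Box$

\end{document}
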